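\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{sectsty}
\sectionfont{\centering\Large}
\subsectionfont{\large}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\title{\normalsize\bfseries MAXMIN AGGREGATION: ONE COMPARISON AND ONE INEQUALITY}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose a maxmin planner respects every comparison that all individuals find unambiguous. \citet{mud26} shows that, if tastes are diverse, she must add up utilities with nonnegative weights and hold only beliefs shared by everyone with positive weight. His proof first aggregates utilities and then, by a separate argument, beliefs. We obtain both conclusions from one inequality, which comes from comparing one explicit act with one sure outcome. The proof takes about a page and has no lemmas. It uses neither Harsanyi's theorem nor derivatives of the maxmin functional.
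\end{abstract}

\section{Introduction}\label{sec:intro}

People who face a common policy decision typically differ both in what they want and in which probabilistic models they find plausible. \citet{mud26} studies such a society when its members have the maxmin preferences of \citet{gs89}. His aggregation theorem says that a weak Pareto principle, together with diversity of tastes, has two consequences. The planner's utility $u_0$ is a weighted sum of the individual utilities $u_i$, up to a constant. Her belief set $P_0$ lies inside the belief set $P_i$ of each individual whose weight $\varphi_i$ is positive. Do these two consequences need two arguments? We show that they do not.

The weights can be written down in advance, because diversity provides for each individual a pair of outcomes between which everyone else is indifferent. Let $w:=u_0-\sum_i\varphi_iu_i$ be the part of social utility that these weights leave unexplained. We prove that
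\begin{equation}\label{eq:key}
 w(x)-w(y)\ \geq\ \sum_{i}\varphi_i\,\dist(q,P_i)^2
 \qquad\text{for all outcomes }x,y\text{ and all }q\in P_0.
\end{equation}
The right side is nonnegative and $x,y$ are arbitrary, so $w$ is constant. The left side is therefore zero, so $q\in P_i$ whenever $\varphi_i>0$. Inequality \eqref{eq:key} is itself the Pareto principle applied to one act and one sure outcome. This proves the substantial direction of the aggregation theorem (Theorem \ref{thm:agg}) under its original hypotheses.

The other main result of \citet{mud26} identifies the unit cost of a posterior with a Bregman divergence (Theorem \ref{thm:ri}). Its original proof is already short. We include a condensed proof so that both main results are covered, but it uses the original experiment. Our claim of a different and simpler proof concerns Theorem \ref{thm:agg}.

\medskip
\noindent\textit{--- Related literature}: Utilitarian aggregation originates with \citet{hars55}; \citet{dm95} give a general version with sign restrictions on the weights. The intersection rule is due to \citet[Theorem 1]{dght16}, whose individuals and planner have the incomplete preferences of \citet{bew02}. \citet{mud26} obtains the same rule from a weaker requirement on a maxmin planner.

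The closest proof to ours is that of \citet[Theorem 1 and Remark 3]{nak25}, who gives a simple derivation of the necessity part of the theorem of \citet{dght16}. He quotes \citet{dm95} for utilities. For beliefs, he turns a separating hyperplane into a bet that concerns one individual and compares this bet with a sure outcome. He does not treat a maxmin planner, but his argument carries over to one. We therefore use it as a second benchmark in Section \ref{sec:proofs}.

Several of our ingredients are borrowed. Testing the planner with a private bet against a sure outcome is the device of \citet{nak25}, and comparisons with sure outcomes were used earlier by \citet{gm02} to order sets of priors. Reading the weights off prospects that matter to one person goes back to Harsanyi's argument \citep[see][]{wey91}. Our stakes come from a nearest point, as in the textbook proof of the separation theorem. What is new, to our knowledge, is the comparison that tests utilities and beliefs together, and the resulting inequality \eqref{eq:key}.

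\medskip
\noindent\textit{--- Outline}. Section \ref{sec:framework} fixes notation. Section \ref{sec:ri} states the unit-cost theorem. Section \ref{sec:agg} states the aggregation theorem, explains the comparison behind \eqref{eq:key}, and sets it against earlier proofs. Section \ref{sec:conclusion} concludes, and Appendix \ref{app:proofs} contains the proofs.

\section{Framework}\label{sec:framework}

The state space $S$ is finite, $\Delta$ is the simplex of beliefs on $S$, and $\Delta^\circ$ consists of the beliefs with full support. We write $\delta_s$ for the point mass at $s$. Norms and distances in $\R^S$ are Euclidean. Outcomes form a convex subset $X$ of a real vector space of any dimension. Acts are elements of $F:=X^S$, and outcomes are regarded as constant acts.

A \emph{maxmin preference} $\succsim$ is given by a nonconstant affine function $u:X\to\R$ and a nonempty compact convex set $P\subseteq\Delta$. It ranks acts by $V(f):=\min_{p\in P}\E_p[u(f)]$. The associated \emph{unambiguous comparison} is
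\[
 f\succsim^U g\quad\Longleftrightarrow\quad \E_p[u(f)]\geq\E_p[u(g)]\ \text{ for all }p\in P.
\]
A \emph{constraint preference} $(u,p,P)$ is the special case in which $P$ is a divergence ball around a reference belief $p$, as in \citet{hs01}.

\section{Rational Inattention}\label{sec:ri}

Fix $p\in\Delta^\circ$. Let $G$ be convex and differentiable at $p$, with Bregman divergence
\[
 D_G(q\Vert p):=G(q)-G(p)-\nabla G(p)\cdot(q-p)\ \geq 0.
\]
As in \citet{mud26}, values on the boundary of $\Delta$ are defined by lower-semicontinuous extension when necessary.

An experiment $\sigma$ specifies, for each state $s$, a distribution $\sigma_s$ on a finite set of signals. Signal $m$ has probability $\pi_m:=\sum_sp(s)\sigma_s(m)$. If $\pi_m>0$, it leads to the posterior $q_m(s):=p(s)\sigma_s(m)/\pi_m$. The \emph{uniformly posterior-separable} cost with generator $G$ \citep{cdl22} is $C(\sigma):=\sum_{m:\pi_m>0}\pi_mD_G(q_m\Vert p)$.

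\begin{definition}[Unit cost and strict rational inattention]
The \emph{unit cost} $\kappa(q|p)$ of $q\in\Delta$ is the infimum of $C(\sigma)/\pi_m$ over experiments $\sigma$ and signals $m$ with $\pi_m>0$ and $q_m=q$. Given a capacity $\eta\geq0$, we call $(u,p,P)$ \emph{strictly rationally inattentive} when $P=\{q\in\Delta:\kappa(q|p)\leq\eta\}$.
\end{definition}

\begin{theorem}[{\citealp[Theorem 1]{mud26}}]\label{thm:ri}
For every $q\in\Delta$, $\kappa(q|p)=D_G(q\Vert p)$. Hence $(u,p,P)$ is strictly rationally inattentive at capacity $\eta\geq0$ exactly when $P=\{q\in\Delta:D_G(q\Vert p)\leq\eta\}$.
\end{theorem}

To produce $q$ at small odds $t$, it is enough to move one other posterior away from $p$ by an amount of order $t$. The divergence is flat at $p$, so that move is free to first order.

\section{Aggregation}\label{sec:agg}

Society consists of the individuals $I:=\{1,\dots,n\}$ and a planner with index $0$. Each $i\in I\cup\{0\}$ has a maxmin preference $\succsim_i$ given by $(u_i,P_i)$, with value $V_i$ and unambiguous comparison $\succsim_i^U$. The sets $P_i$ need not be divergence balls.

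\begin{definition}[C-diversity]\label{def:div}
Tastes are \emph{c-diverse} if each $i\in I$ has outcomes $x_i,y_i\in X$ with $u_i(x_i)>u_i(y_i)$ and $u_j(x_i)=u_j(y_i)$ for all $j\in I\setminus\{i\}$.
\end{definition}

\begin{definition}[Unambiguous maxmin Pareto dominance]\label{def:pareto}
The planner obeys \emph{unambiguous maxmin Pareto dominance} if $f\succsim_0g$ whenever $f\succsim_i^Ug$ for all $i\in I$.
\end{definition}

\begin{theorem}[{\citealp[Theorem 2]{mud26}}]\label{thm:agg}
Let tastes be c-diverse. The planner obeys unambiguous maxmin Pareto dominance if and only if, for some $\varphi\in\R^n_+\setminus\{0\}$ and $\gamma\in\R$,
\begin{equation}\label{eq:agg}
 u_0=\sum_{i\in I}\varphi_iu_i+\gamma
 \qquad\text{and}\qquad
 P_0\subseteq\bigcap_{i\in I:\,\varphi_i>0}P_i .
\end{equation}
\end{theorem}

The pairs $(x_i,y_i)$ work like personal accounts. In a mixture of all these outcomes, shifting a little weight from $y_i$ to $x_i$ pays individual $i$ and affects no other individual. The planner values such a payment at some rate $\varphi_i\geq0$ per unit of $u_i$.

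Now replace a small amount of an arbitrary outcome $y$ by another outcome $x$, and make each individual a payment with two parts. The first part exactly offsets his gain or loss from the replacement. The second is a bet that has nonnegative value under all of his beliefs, but has value $-\dist(q,P_i)^2$ under a given social belief $q$. Every individual unambiguously accepts this package, so the planner must accept it too. Since the starting point is a sure outcome, the package must then have nonnegative value under \emph{each} of her beliefs. Under $q$, its value is a positive multiple of the left side of \eqref{eq:key} minus the right side.

\subsection{Comparison with other Pareto principles}

The argument uses Definition \ref{def:pareto} only when $g$ is constant. This gives the following equivalences at no further cost.

\begin{corollary}\label{cor:equiv}
If tastes are c-diverse, each of the following is equivalent to the representation in Theorem \ref{thm:agg}.
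\begin{enumerate}
\item[(a)] For all $f,g\in F$: if $f\succsim_i^Ug$ for all $i\in I$, then $f\succsim_0^Ug$.
\item[(b)] For all $f,g\in F$: if $f\succsim_i^Ug$ for all $i\in I$, then $f\succsim_0g$.
\item[(c)] For all $f\in F$ and $x\in X$: if $f\succsim_ix$ for all $i\in I$, then $f\succsim_0x$.
\end{enumerate}
\end{corollary}

The characterization of (a) is Theorem 1 of \citet{dght16}, and the equivalence of (a) and (b) is Observation 3 of \citet{mud26}. Condition (c) is the ordinary Pareto principle, restricted to departures from a sure outcome.

\subsection{Comparison with other proofs}\label{sec:proofs}

The necessity proof in \citet{mud26} has two stages. The first factors $u_0$ through the map $(u_1,\dots,u_n)$, finds the affine hull of its range, and extends the factor to $\R^n$. The second argues by contradiction from a rescaled separating hyperplane. It builds two opposite bets and mixes each with a third act, which controls the planner's minimizing beliefs. It then differentiates $V_0$ along both mixtures, using an envelope formula (his Lemma 9) that needs its own compactness proof. Our proof has no factorization, extension, third act, or envelope formula. All it needs about the planner's minimum is that $V_0(f)\leq\E_q[u_0(f)]$ for $q\in P_0$, with equality when $f$ is constant.

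The argument of \citet{nak25}, transferred to a maxmin planner, already avoids the envelope formula. It still has two stages, each resting on a quoted theorem: the aggregation theorem of \citet{dm95} for utilities, and the separation theorem for beliefs. With both granted, it too is short. To be self-contained, however, it must be preceded by a proof of Harsanyi's theorem, because its second stage uses the conclusion of the first.

Our proof removes that first stage. Its work is done by the offset $u_i(y)-u_i(x)$ in the payments \eqref{eq:stakes}, within the same computation that handles beliefs. Harsanyi's conclusion is thus an output of the comparison. What we need of separation is the nearest-point inequality \eqref{eq:near}, which we verify directly.

\section{Conclusion}\label{sec:conclusion}

With diverse tastes, each individual can be paid separately. A planner who values something beyond the weighted individual utilities will reject a fully compensated change of outcome. A planner who holds a belief outside the set of a positively weighted individual will reject a bet that this individual accepts. One act detects both failures, and inequality \eqref{eq:key} records that a Paretian planner has neither.

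\appendix

\section{Appendix: Proofs}\label{app:proofs}

\subsection{Proofs from Section \ref{sec:ri}}

\begin{proof}[Proof of Theorem \ref{thm:ri}]
Write $H:=D_G(\cdot\Vert p)$. All terms of $C(\sigma)$ are nonnegative, so $\kappa(q|p)\geq H(q)$. Because $p$ has full support, $p^t:=p+t(p-q)\in\Delta^\circ$ for small $t>0$. Since $tq+p^t=(1+t)p$,
\[
 \sigma_s(1):=\frac{t\,q(s)}{(1+t)p(s)},\qquad \sigma_s(2):=\frac{p^t(s)}{(1+t)p(s)}
\]
defines an experiment. (It is the one in \citet{mud26}, indexed by odds.) Its signals have probabilities $t/(1+t)$ and $1/(1+t)$ and posteriors $q$ and $p^t$. Hence
\[
 H(q)\leq\kappa(q|p)\leq H(q)+H(p^t)/t .
\]
The last term tends to $0$ as $t\downarrow0$, since $H(p)=0$ and $\nabla H(p)=0$. Thus $\kappa(\cdot|p)=H$, and the two functions have the same sublevel sets.
\end{proof}

\subsection{Proofs from Section \ref{sec:agg}}

\begin{proof}[Proof of Theorem \ref{thm:agg}]
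\emph{Sufficiency.} Assume \eqref{eq:agg}, and let $f\succsim_i^Ug$ for all $i\in I$. Each $q\in P_0$ lies in every $P_i$ with $\varphi_i>0$, so
$\E_q[u_0(f)-u_0(g)]=\sum_i\varphi_i\E_q[u_i(f)-u_i(g)]\geq0$.
Thus $f\succsim_0^Ug$, and minimizing over $P_0$ gives $f\succsim_0g$.

\medskip\noindent
\emph{Necessity.} Take $x_i,y_i$ from Definition \ref{def:div} and put
\[
 \rho_i:=u_i(x_i)-u_i(y_i)>0,\qquad
 \varphi_i:=\frac{u_0(x_i)-u_0(y_i)}{\rho_i},\qquad
 w:=u_0-\sum_{i\in I}\varphi_iu_i .
\]
Every individual weakly prefers $x_i$ to $y_i$, so Pareto dominance gives $\varphi_i\geq0$. For $t\in\R^n$ near $0$, the convex combination
\[
 z(t):=\sum_{i\in I}\Big[\Big(\frac1{2n}+\frac{t_i}{\rho_i}\Big)x_i+\Big(\frac1{2n}-\frac{t_i}{\rho_i}\Big)y_i\Big]
\]
is an outcome. By affinity and c-diversity,
\begin{equation}\label{eq:accounts}
 u_i(z(t))-u_i(z(0))=t_i\quad(i\in I),\qquad
 u_0(z(t))-u_0(z(0))=\sum_{i\in I}\varphi_it_i .
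\end{equation}

Fix $x,y\in X$ and $q\in P_0$. Let $r_i$ be a point of the compact set $P_i$ nearest to $q$. The affine function $\ell_i(p):=(r_i-q)\cdot(p-r_i)$ satisfies
\begin{equation}\label{eq:near}
 \ell_i(q)=-\|r_i-q\|^2\qquad\text{and}\qquad \ell_i(p)\geq0\ \text{ for all }p\in P_i .
\end{equation}
Indeed, by convexity of $P_i$, the quadratic $\lambda\mapsto\|r_i+\lambda(p-r_i)-q\|^2$ is minimized over $[0,1]$ at $0$, where its slope is $2\ell_i(p)$. Define payments $a(s)\in\R^n$ by
\begin{equation}\label{eq:stakes}
 a_i(s):=u_i(y)-u_i(x)+\ell_i(\delta_s).
\end{equation}
As $S$ is finite, we can fix $\varepsilon>0$ so small that every $z(\varepsilon a(s))$ is a convex combination as above. Consider the act $f$ and the sure outcome $g$ given by
\[
 f(s):=\frac{z(\varepsilon a(s))+\varepsilon x}{1+\varepsilon},\qquad
 g:=\frac{z(0)+\varepsilon y}{1+\varepsilon}.
\]
For every $p\in\Delta$ we have $\sum_sp(s)\ell_i(\delta_s)=\ell_i(p)$, so \eqref{eq:accounts} and \eqref{eq:stakes} give
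\begin{align}
 \E_p[u_i(f)]-u_i(g)&=\frac{\varepsilon}{1+\varepsilon}\,\ell_i(p)\qquad(i\in I),\label{eq:ind}\\
 \E_p[u_0(f)]-u_0(g)&=\frac{\varepsilon}{1+\varepsilon}\Big[w(x)-w(y)+\sum_{i\in I}\varphi_i\ell_i(p)\Big].\label{eq:soc}
\end{align}
By \eqref{eq:near} and \eqref{eq:ind}, $f\succsim_i^Ug$ for all $i\in I$. Pareto dominance then yields $\E_q[u_0(f)]\geq V_0(f)\geq V_0(g)=u_0(g)$. By \eqref{eq:soc} at $p=q$, this says
\[
 w(x)-w(y)\ \geq\ \sum_{i\in I}\varphi_i\|r_i-q\|^2\ \geq\ 0,
\]
which is \eqref{eq:key}. Since $x$ and $y$ were arbitrary, $w$ equals a constant $\gamma$. The sum therefore vanishes, so $q=r_i\in P_i$ whenever $\varphi_i>0$. This holds for every $q\in P_0$, which proves \eqref{eq:agg}. Finally, $\varphi\neq0$ because $u_0$ is nonconstant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
The sufficiency argument derives (a) from the representation, and (a) implies (b) by minimizing over $P_0$. For an outcome $x$, both $f\succsim_ix$ and $f\succsim_i^Ux$ say that $\E_p[u_i(f)]\geq u_i(x)$ for all $p\in P_i$. So (c) is exactly (b) restricted to constant $g$. The necessity argument applies (b) only to the pairs $(x_i,y_i)$ and $(f,g)$, whose second members are constant. Hence (c) implies the representation.
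\end{proof}

\begin{singlespace}
\end{singlespace}

\end{document}
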